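\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{result*}{Main Result}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\Rev}{\mathsf{Rev}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Split}{\mathsf{Split}}
\newcommand{\Pivot}{\mathsf{Pivot}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\F}{\mathbb{F}}

\title{Beating 2-Lookahead for Deterministic Auctions with\\ Correlated Bidders, and NP-Hardness Beyond $e/(e+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller has one item and knows the joint distribution of the values of $n$ correlated bidders. She wants a deterministic, truthful, ex-post individually rational auction of maximum expected revenue. Since 2011 the best polynomial-time guarantee has been the factor $0.622$ of the 2-lookahead auction, and the best hardness bound is $63/64\approx0.984$. Papadimitriou and Pierrakos, and Dobzinski, Fu and Kleinberg, asked for the right factor.

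We improve both bounds. We give a $0.635$-approximation, and for three bidders we improve the known factor $2/3$ to $0.69$. The algorithm splits the price distributions of a linear program into discounted and inflated parts, an idea that Derakhshan, Pennock and Slivkins introduced for reserve prices. We then prove that every factor above $e/(e+1)\approx0.731$ is NP-hard, even for a constant number of bidders. In thick markets, where many bidders have values close to the third highest, our bounds meet and the answer is $e/(e+1)$.
\end{abstract}

\section{Introduction}

When bidders have independent values, Myerson's auction~\cite{Mye81} maximizes the revenue from a single item, and it is deterministic and easy to compute. Correlation changes this. Cr\'emer and McLean~\cite{CM88} show that the seller can then often extract the whole surplus, but their mechanism may charge a bidder more than her value. Ronen~\cite{Ron01} began the computational study of auctions that never do so. His \emph{lookahead} auction uses the losing bids to price the highest bidder and earns half of the optimal revenue. How much more an efficient auction can earn has been studied ever since~\cite{RS02,DFK11,PP11,CHLW11,CKK16,DU18}.

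\subsection{Our Scope and Main Result}

We consider deterministic auctions, and priors that are given by listing their support. For two bidders the optimal auction can be found in polynomial time~\cite{PP11,DFK11}. Running it on the two highest bidders, conditioned on the other bids, gives the \emph{2-lookahead} auction. Dobzinski, Fu and Kleinberg~\cite{DFK11} proved that it is a $3/5$-approximation. Chen, Hu, Lu and Wang~\cite{CHLW11} found its exact ratio, $\sqrt e/(1+\sqrt e)\approx0.622$, so further progress needs a different auction. For three bidders, Papadimitriou and Pierrakos~\cite{PP11} gave a $2/3$-approximation. They also proved that beating $0.9995$ is NP-hard, and Caragiannis, Kaklamanis and Kyropoulou~\cite{CKK16} lowered this to $63/64$. To our knowledge these are still the best bounds on the following question, which is posed in both~\cite{PP11} and~\cite{DFK11}.
\begin{quotation}
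\emph{What fraction of the optimal revenue can a deterministic auction guarantee in polynomial time?}
\end{quotation}

Call a prior \emph{$k$-thick} if, in every profile of its support, the $(k+1)$-th highest value is at least $1-1/k$ times the third highest. The two highest values are unrestricted.

\begin{result*}[Theorems~\ref{thm:alg}, \ref{thm:thick} and~\ref{thm:hard}]\leavevmode
\begin{enumerate}
\item A deterministic auction that earns a $0.635$ fraction of the optimal revenue can be computed in polynomial time. For three bidders the fraction is $0.69$.
\item For $k$-thick priors, the fraction $\frac{e}{e+1}-\frac1k$ can be achieved in polynomial time.
\item Achieving any constant fraction above $\frac e{e+1}$ is NP-hard. For every $k$, this holds already for $k$-thick priors with a constant number of bidders.
\end{enumerate}
\end{result*}

The guarantees hold even against the best randomized auction, so the first one also improves the bound of~\cite{CHLW11} on the revenue lost by insisting on determinism. The last two statements settle the question for thick markets as $k\to\infty$. For general priors we do not determine the exact factor: we narrow its range from about $[0.622,0.984]$ to about $[0.635,0.731]$. Our hardness result uses a large constant number of bidders and does not improve the known hardness for three bidders.

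\subsection{Our Techniques}

Derakhshan, Pennock and Slivkins~\cite{DPS20} optimize personalized reserve prices in VCG auctions. Their linear program gives each buyer a distribution over prices. They cut each distribution at a quantile into a \emph{discounted} and an \emph{inflated} part, and balance the two resulting solutions against the auction with no reserves.

In their problem every vector of prices is feasible. In ours a bidder's price depends on all the other bids, and two bidders must never both be able to afford their prices. We use the cut to enforce this constraint. If we cut at the median, then inflated prices never conflict, however many bidders receive them. One bidder can even receive a discounted price, provided that its quantile mirrors the inflated one. For two bidders this is the coupling of~\cite{DFK11}. The gain is that the third highest bidder, whom 2-lookahead ignores, receives her inflated price at no cost to the top two.

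The part of the LP value that remains is then at most the \emph{average} of the third and fourth highest bids. We collect it with the pivot auctions of~\cite{DFK11}, using a continuum of thresholds as in~\cite{CHLW11}. They take the place of the auction with no reserves. If the fourth bid is close to the third, a pivot chosen among three bidders does well. If it is not, the average is well below the third bid, and a pivot chosen among two suffices.

For hardness we start from a construction of Dobzinski and Uziely~\cite{DU18}. There, a modular sum of the bids of weak bidders reveals which equal-revenue distribution a strong bidder has. The seller gains a factor $1+1/e$ if she can fall back on a weak bidder whose bid does not enter the sum. In our instances many such bidders are always present, but choosing among them truthfully amounts to packing disjoint axis-parallel lines. The main technical step (Lemma~\ref{lem:lines}) shows that lines in constant dimension can simulate independent sets in any graph of bounded degree. Its proof combines the generalized inner product of Babai, Nisan and Szegedy~\cite{BNS92} with a passage from sparse to dense functions in the style of~\cite{GT08,CFZ15}.

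\subsection{Further Related Work}

For an explicit prior, the optimal truthful-in-expectation auction can be computed by linear programming~\cite{DFK11}, so our hardness is a consequence of determinism. The optimal auction for the $k$ highest bidders earns a fraction $1/(1+e^{-(1-1/k)})$ of the optimal revenue~\cite{CHLW11}, and the limit $e/(e+1)$ is tight for these auctions~\cite{DU18}. The first result gives no efficient deterministic auction for $k\ge3$, since the inner problem is NP-hard. The second concerns one class of auctions and does not restrict other algorithms. Ronen and Saberi~\cite{RS02} prove lower bounds for ascending auctions. Guo, Liu and Conitzer~\cite{GLC26} recently studied our problem empirically with neural networks.

\section{Preliminaries and Problem Statement}

The input is a list of value profiles $v\in\mathbb Q_{\ge0}^n$ with their probabilities $\cD(v)$. Let $V_i$ be the set of values that bidder $i$ can have, and let $V=\prod_iV_i$. A \emph{deterministic auction} selects at most one winner for each $v\in V$ and is \emph{monotone}: a winner who raises her bid still wins. The winner pays the least bid in $V_i$ with which she would win, and losers pay nothing.

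It is standard that such an auction is truthful and ex-post individually rational, and that every deterministic mechanism with these two properties is monotone and charges no more. To allow arbitrary real bids, round each bid down to $V_i$. A bid below $\min V_i$ is treated as $\min V_i$, and the item is withheld if that bid wins.

We write $\Rev_v(\cA)$ for the payment collected by $\cA$ at $v$, and $\Rev(\cA)$ for its expectation under $\cD$. Let $\OPT$ be the largest revenue of a deterministic auction. Let $\OPT^*\ge\OPT$ be that of a randomized auction that is truthful and individually rational at every profile, in expectation over its own coins. An algorithm must output an auction whose winner can be computed in polynomial time.

Bidders are ranked by bid, with ties broken in favor of the smaller index, and $v_{(r)}$ is the $r$-th highest bid. We append dummy bidders of value $0$ whenever this is needed for $v_{(r)}$ to exist.

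\section{The Algorithm}

Section~\ref{sec:cells} divides the profiles into cells that can be handled separately. Section~\ref{sec:lp} gives a linear program for each cell, and Section~\ref{sec:round} rounds it.

\subsection{A Decomposition of the Solution Space}\label{sec:cells}

\begin{definition}[Cells]
Two profiles of $V$ lie in the same \emph{$k$-cell} if they have the same set $S$ of $k$ highest bidders and the same bids outside $S$.
\end{definition}

Within a cell, the bids of $S$ range over a product $\prod_{i\in S}V_i'$. Here $V_i'$ consists of the bids with which $i$ outranks everyone outside $S$. Each $k$-cell lies in a $(k+1)$-cell. A member of $S$ who raises her bid stays in the cell. If she leaves the cell by lowering her bid, she is no longer among the top $k$. This gives the following fact.

\begin{fact}\label{fact:cells}
A rule that sells only to the $k$ highest bidders is monotone if and only if it is monotone within each $k$-cell. The winner pays her least winning bid within the cell, which is at least $v_{(k+1)}$.
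\end{fact}

We may therefore use a different auction of this kind on each $k$-cell, and the payments on one cell do not depend on the choices made elsewhere.

\subsection{The Linear Program}\label{sec:lp}

Fix a 3-cell $C$ with top set $S$. For $i\in S$ and $(t,v_{-i})\in C$, the variable $y_i(t,v_{-i})\ge0$ is the probability that bidder $i$ gets price $t$ when the others bid $v_{-i}$. With $t$ ranging over $V_i'$, put
\[
x_i(v)=\sum_{t\le v_i}y_i(t,v_{-i}),\qquad
P_i(v)=\sum_{t\le v_i}t\,y_i(t,v_{-i}),
\]
\[
B(v)=\sum_{i\in S}P_i(v)+\Big(1-\sum_{i\in S}x_i(v)\Big)v_{(4)}.
\]
The linear program is
\[
\max\ \sum_{v\in C}\cD(v)B(v)\qquad\text{subject to}\qquad \sum_{i\in S}x_i(v)\le1\quad\text{for all }v\in C .
\]
It has polynomial size. We solve it on each 3-cell that meets the support of $\cD$, and set $y=0$ on the other cells. From now on $x$, $P$ and $B$ refer to these solutions.

\begin{lemma}\label{lem:lp}
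$\OPT^*\le\E_{v\sim\cD}[B(v)]$.
\end{lemma}
\begin{proof}
Take any randomized auction as above and a 3-cell $C$. The winning probability of $i\in S$ is nondecreasing in her bid. Let $y_i(t,v_{-i})$ be this probability when $t=\min V_i'$, and its increment over the preceding bid otherwise. This is a feasible solution. Individual rationality at $\min V_i'$ and truthfulness between consecutive bids bound the expected payment of $i$ by $\sum_{t\le v_i}t\,y_i(t,v_{-i})$. The bidders outside $S$ share at most the remaining probability of winning, and their values are at most $v_{(4)}$. So the revenue on $C$ is at most the objective value of this solution.
\end{proof}

\subsection{The LP-Rounding Procedure}\label{sec:round}

For one of the three highest bidders $i$ and for $\theta\in(0,1)$, let
\[
Q_i(\theta)=\min\{t\in V_i':x_i(t,v_{-i})>\theta\},
\]
with $\min\emptyset=\infty$. The dependence on $v_{-i}$ is left implicit. Then
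\begin{equation}\label{eq:quant}
v_i\ge Q_i(\theta)\iff x_i(v)>\theta,
\qquad\text{and}\qquad
P_i(v)=\int_0^{x_i(v)}Q_i(\theta)\,d\theta .
\end{equation}
For $\theta<1/2$ we call $Q_i(\theta)$ a \emph{discounted} price and $Q_i(1-\theta)$ an \emph{inflated} price.

\begin{definition}[Split auctions]
Let $\theta\in(0,1/2)$ and $\sigma\in\{1,2\}$. List the two highest bidders in order of index and call the $\sigma$-th one \emph{favored}. In $\Split(\theta,\sigma)$ the favored bidder wins if $v_i\ge Q_i(\theta)$, and any other bidder among the top three wins if $v_i\ge Q_i(1-\theta)$. The auction $\Split^-(\theta,\sigma)$ is the same, except that it withholds the item from the third highest bidder.
\end{definition}

\begin{definition}[Pivot auctions, after~\cite{DFK11}]
Let $k\ge2$, $j\in[k]$ and $t>1$. Let $\cI$ be the second-price auction or some $\Split^-(\theta,\sigma)$. List the $k$ highest bidders in order of index and call the $j$-th one the \emph{pivot}. A profile is \emph{open} if one of the other $k-1$ bids at least $t\,v_{(k+1)}$. The auction $\Pivot(k,j,t,\cI)$ allocates as $\cI$ does on open profiles, and to the pivot on all other profiles.
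\end{definition}

\begin{claim}\label{claim:valid}
Split auctions and pivot auctions select at most one winner and are monotone.
\end{claim}
\begin{proof}
By~\eqref{eq:quant}, two winners $i,i'$ of a split auction would have $x_i(v)+x_{i'}(v)>\theta+(1-\theta)$, which the LP forbids. If one of the top two raises her bid, her price does not change. If the third bidder raises her bid, her price stays the same or becomes the discounted one. So a winner keeps winning, in both $\Split$ and $\Split^-$.

In a pivot auction the winner is among the top $k$, so raising her bid changes neither the pivot nor $v_{(k+1)}$. An open profile stays open, and $\cI$ is monotone. If the profile is not open, the winner is the pivot, whose bid does not affect openness.
\end{proof}

The rounding procedure is as follows. ``Best on a cell'' refers to the expected revenue from the profiles of that cell.
\begin{enumerate}
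\item Let $\cA_{\rm split}$ use the best auction $\Split(\theta,\sigma)$ on each 3-cell.
\item For $k\ge2$, let $\cA_k$ use the best of all the auctions $\Split^-(\theta,\sigma)$ and $\Pivot(k,j,t,\cI)$ on each $k$-cell.
\item Output whichever of $\cA_{\rm split}$, $\cA_2$ and $\cA_3$ has the highest revenue.
\end{enumerate}
On cells that miss the support, nothing is sold. By Fact~\ref{fact:cells} and Claim~\ref{claim:valid}, all of these are deterministic auctions. The parameter $\theta$ matters only through comparisons with the numbers $x_i(v)$ and $1-x_i(v)$, and $t$ only through comparisons with ratios of bids. Hence there are polynomially many distinct candidates, and each of the auctions is found in polynomial time by enumeration.

\section{Approximation Factor}

Each of our auctions is at least as good as a random choice among its candidates. We compare such random choices with $B(v)$, one profile at a time. Fix $v$, index the top three bidders by rank, and put
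\[
X=x_{(1)}(v)+x_{(2)}(v),\qquad P=P_{(1)}(v)+P_{(2)}(v),\qquad
P^+=\int_{1/2}^{\max\{1/2,\,x_{(3)}(v)\}}Q_{(3)}(\theta)\,d\theta .
\]
Thus $P^+$ is what the third bidder pays in the LP at inflated prices. Note that $P\le Xv_{(1)}$.

\begin{lemma}\label{lem:split}
For uniformly random $\theta$ and $\sigma$, we have $\E[\Rev_v(\Split)]\ge P+2P^+$ and $\E[\Rev_v(\Split^-)]\ge P$.
\end{lemma}
\begin{proof}
A bidder cannot become favored by lowering her bid. So a favored winner pays at least her discounted price, and any other winner pays at least her inflated price. Each of the top two is favored with probability $1/2$, so the quantile of her price is uniform on $(0,1)$. The quantile of the third bidder is uniform on $(1/2,1)$. Now apply~\eqref{eq:quant}.
\end{proof}

\begin{lemma}\label{lem:rest}
$B(v)\le P+P^++U$, where $U=(1-X)v_{(4)}+\min\{\tfrac12,1-X\}\,(v_{(3)}-v_{(4)})$.
\end{lemma}
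\begin{proof}
Let $\xi=\min\{1/2,x_{(3)}(v)\}$. By~\eqref{eq:quant} we have $P_{(3)}(v)\le P^++\xi v_{(3)}$. Therefore $B(v)\le P+P^++\xi v_{(3)}+(1-X-\xi)v_{(4)}$. It remains to note that $\xi\le\min\{1/2,1-X\}$.
\end{proof}

The next lemma lets us pay for $U$. It is proved in Section~\ref{sec:pivot}.

\begin{lemma}\label{lem:pivot}
For every $k\ge2$ and $\kappa>0$ there is a distribution $\Pi(k,\kappa)$ over the auctions $\Pivot(k,\cdot,\cdot,\cdot)$ whose expected revenue at every $v$ is at least
\[
\beta+\Big(1-\frac1k\Big)\kappa\Big((1-e^{-1/\kappa})P-X\beta\Big),\qquad\text{where }\beta=v_{(k+1)}.
\]
For $\kappa=3/2$, the first term $\beta$ may be replaced by $\max\{\beta,\ \beta/2+0.195\,v_{(2)}\}$.
\end{lemma}

Table~\ref{tab:pivot} lists the four cases that we use, with the coefficients of $P$ rounded down.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}\hline
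$\Pi(3,3/2)$ & $0.486P+\max\{v_{(4)},\ v_{(4)}/2+0.195\,v_{(3)}\}-Xv_{(4)}$\\\hline
$\Pi(2,2)$ & $0.393P+(1-X)\,v_{(3)}$\\\hline
$\Pi(2,1)$ & $0.316P+(1-X/2)\,v_{(3)}$\\\hline
$\Pi(2,1/2)$ & $0.216P+(1-X/4)\,v_{(3)}$\\\hline
\end{tabular}
\caption{Lower bounds on the expected revenue at $v$, from Lemma~\ref{lem:pivot}.}\label{tab:pivot}
\end{table}

\begin{theorem}\label{thm:alg}
The algorithm runs in polynomial time and outputs a deterministic auction with revenue at least $0.635\cdot\OPT^*$. With three bidders, its revenue is at least $0.69\cdot\OPT^*$.
\end{theorem}
\begin{proof}
Let $z=v_{(4)}/v_{(3)}$, with $z=0$ if $v_{(3)}=0$, and let $\lambda=\max\{0,(z-0.39)/0.61\}$. Mix the random auctions of Lemmas~\ref{lem:split} and~\ref{lem:pivot} with the following weights:
\[
\begin{array}{c|c|c|c|c}
\Split&\Pi(3,3/2)&\Pi(2,2)&\Pi(2,1)&\Split^-\\\hline
0.365&0.22&0.415\lambda&0.368(1-\lambda)&0.047(1-\lambda)
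\end{array}
\]
Let $R(v)$ be the weighted sum of their expected revenues at $v$. The last three weights add up to $0.415$ and are constant on each 2-cell. Hence
\[
0.365\,\Rev(\cA_{\rm split})+0.22\,\Rev(\cA_3)+0.415\,\Rev(\cA_2)\ge\E_{v\sim\cD}[R(v)].
\]
By Lemmas~\ref{lem:lp} and~\ref{lem:rest}, it suffices to prove $R(v)\ge0.635(P+P^++U)$.

Add up the bounds of Lemma~\ref{lem:split} and Table~\ref{tab:pivot}. The coefficient of $P^+$ is $0.73$. The coefficient of $P$ is
\[
0.365+0.22\cdot0.486+\lambda\cdot0.415\cdot0.393+(1-\lambda)(0.368\cdot0.316+0.047)\ \ge\ 0.635015 .
\]
The remaining terms, minus $0.635\,U$, equal $v_{(3)}\,g(z,X)$, where
\begin{align*}
g(z,X)={}&0.22\big(\max\{z,\ z/2+0.195\}-Xz\big)+0.415\lambda(1-X)+0.368(1-\lambda)(1-X/2)\\
&-0.635\big((1-X)z+\min\{\tfrac12,1-X\}(1-z)\big).
\end{align*}
The lines $z=0.39$ and $X=1/2$ cut $[0,1]^2$ into four rectangles. On each of them $g$ is affine in each variable separately, so its minimum is attained at a corner. The exact values at the corners are
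\[
\begin{array}{l|ccc}
&X=0&X=1/2&X=1\\\hline
z=0&0.0934&0.0014&0.2269\\
z=0.39&0.012475&0.0014&0.184\\
z=1&0&0&0
\end{array}
\]
Thus $g\ge0$, which proves the first statement.

With three bidders we have $v_{(4)}=0$ and $U=\min\{1/2,1-X\}\,v_{(3)}$. Give weight $0.605$ to $\Split$ and $0.395$ to $\Pi(2,1/2)$. The coefficients of $P$ and $P^+$ are $0.69032$ and $1.21$. Moreover $0.395(1-X/4)\ge0.69\min\{1/2,1-X\}$ holds for $X\in\{0,1/2,1\}$, and hence on $[0,1]$.
\end{proof}

For thick markets, the calculation of~\cite{CHLW11} goes through with an inner auction that sells only to the top two bidders.

\begin{theorem}\label{thm:thick}
For every $k\ge3$ and every $k$-thick prior, $\Rev(\cA_k)\ge\big(\frac e{e+1}-\frac1k\big)\OPT^*$.
\end{theorem}
\begin{proof}
Let $\alpha_k=1/(1+e^{-(1-1/k)})$. Give weight $\alpha_k$ to $\Pi(k,\frac k{k-1})$ and $1-\alpha_k$ to $\Split^-$. The expected revenue at $v$ is at least
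\[
\big(1-\alpha_ke^{-(1-1/k)}\big)P+\alpha_k(1-X)v_{(k+1)}=\alpha_k\big(P+(1-X)v_{(k+1)}\big).
\]
Since $B(v)\le P+(1-X)v_{(3)}$, this is at least $\alpha_k(1-1/k)B(v)$ on the support. The function $1/(1+e^{-s})$ has derivative at most $1/4$, so $\frac e{e+1}-\frac1{4k}\le\alpha_k\le\frac34$. Hence $\alpha_k(1-1/k)\ge\frac e{e+1}-\frac1k$, and Lemma~\ref{lem:lp} completes the proof.
\end{proof}

\section{Proof of Lemma~\ref{lem:pivot}}\label{sec:pivot}

Let $t_0=1/(1-e^{-1/\kappa})$. Draw $t\ge t_0$ with density $h(t)=\kappa/(t(t-1))$. This is a probability density, since $\int_s^\infty h=\kappa\ln\frac s{s-1}$. Independently draw $j$ uniformly from $[k]$. With probability $1/t$ let $\cI$ be the second-price auction, and otherwise let it be $\Split^-$ with uniformly random parameters. This defines $\Pi(k,\kappa)$.

\begin{claim}\label{claim:cond}
Given $j$ and $t$, the expected revenue at $v$ is at least
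\[
\max\{\beta,\ v_{(2)}/t\}+(1-1/t)\,P\cdot\mathbf 1[v\text{ is open}].
\]
\end{claim}
\begin{proof}
If $v$ is not open, then $v_{(2)}<t\beta$, and the pivot pays at least $\beta$ by Fact~\ref{fact:cells}.

Suppose that $v$ is open, and lower the winner's bid to her least winning bid. The profile is still open, because the pivot's bid does not affect openness and the other bidders win only on open profiles. So she wins in $\cI$ with that bid, and she pays at least what she pays in $\cI$. If $\cI$ is the second-price auction, that bid is the highest bid of an open profile, so it is at least $\max\{t\beta,v_{(2)}\}$. This case has probability $1/t$. In the other case Lemma~\ref{lem:split} gives expected revenue at least $P$.
\end{proof}

The lemma is trivial if $v_{(1)}=0$, so assume $v_{(1)}>0$. The profile is open whenever the pivot is not the highest bidder and $t\beta\le v_{(1)}$. Since $(1-1/t)h(t)=\kappa/t^2$ and $P\le Xv_{(1)}$, the second term of Claim~\ref{claim:cond} has expectation at least
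\[
\Big(1-\frac1k\Big)\kappa\,\max\Big\{0,\ \frac1{t_0}-\frac\beta{v_{(1)}}\Big\}\,P\ \ge\ \Big(1-\frac1k\Big)\kappa\Big(\frac P{t_0}-X\beta\Big).
\]
The first term is at least $\beta$. This proves the main bound.

For $\kappa=3/2$, the median $\bar t$ of $t$ satisfies $1/\bar t=1-e^{-1/3}$. Bound the first term by $\beta$ when $t>\bar t$, and by $v_{(2)}/t$ otherwise. The refinement follows from
\[
\int_{t_0}^{\bar t}\frac{h(t)}t\,dt=\frac12-\int_{t_0}^{\bar t}\frac{\kappa}{t^2}\,dt=\frac12-\frac32\big(e^{-1/3}-e^{-2/3}\big)>0.195 .
\]
This completes the proof of Lemma~\ref{lem:pivot}.\qed

\section{Upper Bound for Polynomial-Time Algorithms}\label{sec:hard}

We reduce from independent set. For a graph $G$, let $\iota(G)$ be the largest fraction of its vertices that form an independent set. We use the hardness theorem of Alon, Feige, Wigderson and Zuckerman in its gap form.

\begin{fact}[\cite{AFWZ95}]\label{fact:is}
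For every $\delta>0$ there is a $\Delta$ such that, given a graph $G$ of maximum degree at most $\Delta$ and a rational $c\in(0,1]$, it is NP-hard to distinguish $\iota(G)\ge c$ from $\iota(G)\le\delta c$.
\end{fact}

We may assume $c\ge1/(\Delta+1)$, because $\iota(G)\ge1/(\Delta+1)$ always holds.

A \emph{line in direction $i$} is a subset of $[M]^d$ obtained by fixing every coordinate except the $i$-th. For a family $\cL$ of lines, let $\iota(\cL)$ be the largest fraction of $\cL$ that is pairwise disjoint. The next lemma is proved in Section~\ref{sec:lines}.

\begin{lemma}\label{lem:lines}
Fix $\Delta$ and $\eta\in(0,1)$, and let $d=\Delta^2+4$. Given a graph $G$ of maximum degree at most $\Delta$, one can construct in polynomial time a polynomially bounded $M$ and a family $\cL$ of lines in $[M]^d$ such that $\iota(G)\le\iota(\cL)\le\iota(G)+\eta$.
\end{lemma}

\subsection{The Instance}

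Fix an integer $T\ge2$ and a rational $\epsilon\in(0,1)$. Let $\delta=\epsilon^2/(4T)$, and take $\Delta$ and an instance $(G,c)$ from Fact~\ref{fact:is}. Apply Lemma~\ref{lem:lines} with $\eta=\delta/(\Delta+1)\le\delta c$. Then either $\iota(\cL)\ge c$ or $\iota(\cL)\le2\delta c$, and it is NP-hard to tell which.

\paragraph{The strong bidder.} This part is a variant of the construction in~\cite{DU18}. Let $\rho=1-1/T$ and $t_j=1/(1-\rho^{T+1-j})$ for $j\in[T]$. Then $t_1<\dots<t_T$, $1<t_1<2$, and $t_1=1+t_1\rho^T$. Bidder $0$ has a \emph{type} $J\in[T]$ with $\Pr[J\ge j]=\rho^{j-1}$. Given $J$, her value lies in $\{t_1,\dots,t_J\}$, and $\Pr[v_0\ge t_j\mid J]=t_1/t_j$ for $j\le J$. So each of the prices $t_1,\dots,t_J$ earns $t_1$ in expectation.

\begin{claim}\label{claim:strong}
(a) $t_1+\Pr[v_0<t_J]=t_1(1+\rho^{T+1})$. \ (b) $\Pr[v_0\le t_j]\le t_1\Pr[J\le j]$ for all $j\in[T]$.
\end{claim}
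\begin{proof}
We have $\E[\rho^{T+1-J}]=(T-1)\rho^T/T+\rho^T=\rho^{T+1}+\rho^T$. The left side of (a) equals $t_1+1-t_1\E[1/t_J]=1+t_1\E[\rho^{T+1-J}]$, and (a) follows. Part (b) is trivial for $j=T$. For $j<T$,
\[
\Pr[v_0\le t_j]=1-\rho^j\,t_1(1-\rho^{T-j})=t_1(1-\rho^j)=t_1\Pr[J\le j].\qedhere
\]
\end{proof}

\paragraph{The weak bidders.} There are $K=\lceil1/(\epsilon c)\rceil$ blocks of $d$ weak bidders each, indexed by $(b,i)\in[K]\times[d]$. Let $H=T^{T-1}$, and let $m$ be the least multiple of $H$ with $m\ge KdH/\epsilon$. The bid of a weak bidder consists of a \emph{position} $u\in\{0,\dots,M\}$ and an \emph{offset} $o\in\{0,\dots,m-1\}$, and equals
\[
1+\epsilon\cdot\frac{mu+o}{m(M+1)}\ \in[1,1+\epsilon).
\]
For a line $\ell$ in direction $i$, let $u(\ell)$ be the vector that has $0$ in coordinate $i$ and agrees with $\ell$ elsewhere. This vector determines $\ell$.

\paragraph{The prior.} Draw lines $\ell_1,\dots,\ell_K\in\cL$ and all the offsets uniformly and independently. The positions in block $b$ are given by $u(\ell_b)$. The bidder of each block whose position is $0$ is called \emph{marked}, and the other weak bidders are \emph{ordinary}. Let $h\in\mathbb Z_H$ be the sum of the offsets of the ordinary bidders modulo $H$. It is uniform and independent of the lines. All probabilities of $J$ are multiples of $1/H$, so we can take $J$ to be a fixed function of $h$. Finally draw $v_0$ given $J$.

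The numbers $K$, $d$ and $m$ are bounded in terms of $T$ and $\epsilon$. The support has at most $T|\cL|^Km^{Kd}$ profiles, and it can be listed in polynomial time.

\subsection{Revenue of the Instance}

\begin{lemma}\label{lem:yes}
If $\iota(\cL)\ge c$, then $\OPT\ge t_1(1+\rho^{T+1})-\epsilon$.
\end{lemma}
\begin{proof}
Let $\cF\subseteq\cL$ be pairwise disjoint with $|\cF|\ge c|\cL|$. Call a profile \emph{regular} if the positions in each block $b$ equal $u(\ell_b)$ for some $\ell_b\in\cL$. A regular profile determines $J$. On such a profile, bidder $0$ wins if $v_0\ge t_J$. Otherwise the winner is the marked bidder of the first block with $\ell_b\in\cF$, if there is such a block. On an irregular profile, a weak bidder wins if the profile arises by raising her bid from a regular profile at which she wins.

An irregular profile that arises in this way has exactly one block with no zero position. The positions in that block form a point on a line of $\cF$. This line is unique, and its direction identifies the winner. So there is at most one winner.

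The rule is monotone for bidder $0$. A marked winner who raises only her offset changes neither the lines nor $J$, so she still wins. If she raises her position, she wins by definition, and the same holds for any further raise. So the rule is an auction.

Bidder $0$ pays $t_1$ in expectation. When $v_0<t_J$, a weak bidder pays at least $1$, unless no $\ell_b$ lies in $\cF$. That event has probability at most $(1-c)^K\le e^{-1/\epsilon}\le\epsilon$. Now apply Claim~\ref{claim:strong}(a).
\end{proof}

\begin{lemma}\label{lem:no}
If $\iota(\cL)\le2\delta c$, then $\OPT\le t_1+5\epsilon$.
\end{lemma}
\begin{proof}
Fix a deterministic auction. We consider the three kinds of bidders in turn.

\emph{Marked bidders.} Fix a bid $t_j$ of bidder $0$, a block $b$, all the offsets, and the lines of the other blocks. Consider the lines $\ell\in\cL$ such that the marked bidder of block $b$ wins when $\ell_b=\ell$. Suppose that two of them meet at a point $w$. They have different directions, and $w$ is obtained from either of their position vectors by raising the zero coordinate. The profile with positions $w$ in block $b$ lies in $V$, since each coordinate of $w$ occurs in one of the two vectors. By monotonicity it has two winners, which is impossible. So these lines are pairwise disjoint. A union bound over $j$ and $b$, together with $Kc\le2/\epsilon$, shows that a marked bidder wins with probability at most $TK\cdot2\delta c\le\epsilon$.

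\emph{Ordinary bidders.} Let $E_j$ be the event, determined by the weak bids, that an ordinary bidder would win if bidder $0$ bid $t_j$. Fix a weak bidder, lines for which she is ordinary, and all the other offsets. The offsets with which she wins against $t_j$ form an interval. Each residue modulo $H$ occurs in it a number of times that is within $1$ of its length divided by $H$. Averaging, and summing over the $Kd$ weak bidders, gives
\[
\big|\Pr[E_j\text{ and }h=h_0]-\Pr[E_j]/H\big|\le Kd/m\qquad\text{for all }h_0\in\mathbb Z_H .
\]
Since $h$ is uniform and determines $J$, it follows that
\begin{equation}\label{eq:balance}
\big|\Pr[E_j\mid J]-\Pr[E_j]\big|\le\epsilon .
\end{equation}
Put $\gamma_j=\max_{i\ge j}\Pr[E_i]$. Given $J$, the value $v_0$ is independent of the weak bids. So an ordinary bidder wins with probability at most $\epsilon+\sum_j\gamma_j\Pr[v_0=t_j]$.

\emph{The strong bidder.} Given the weak bids, her expected payment is $t_1$ if she would win with the bid $t_J$, and $0$ otherwise. If $E_i$ holds for some $i\ge J$, she loses with $t_i$ and hence with $t_J$. By~\eqref{eq:balance}, her expected payment is at most $t_1\big(1+\epsilon-\sum_j\gamma_j\Pr[J=j]\big)$.

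The sequence $\gamma_j$ is nonnegative and nonincreasing. So Claim~\ref{claim:strong}(b) and summation by parts give
\[
\sum_j\gamma_j\Pr[v_0=t_j]\le t_1\sum_j\gamma_j\Pr[J=j].
\]
The revenue from weak bidders exceeds their total probability of winning by at most $\epsilon$. Adding up, the revenue is at most $t_1(1+\epsilon)+3\epsilon\le t_1+5\epsilon$.
\end{proof}

\begin{theorem}\label{thm:hard}
For every $\alpha>\frac e{e+1}$ and $k\ge3$ there is an $n$ such that approximating $\OPT$ within a factor $\alpha$ is NP-hard, even for $k$-thick priors with at most $n$ bidders.
\end{theorem}
\begin{proof}
We have $\rho^{T+1}\to1/e$ as $T\to\infty$. So we can choose $T$, and then $\epsilon\le1/k$, such that
\[
\alpha\big(t_1(1+\rho^{T+1})-\epsilon\big)>t_1+5\epsilon .
\]
By Lemmas~\ref{lem:yes} and~\ref{lem:no}, the revenue of an $\alpha$-approximate auction, which can be evaluated on the listed support, decides the problem of Fact~\ref{fact:is}. There are more than $k$ weak bidders, so $v_{(k+1)}\ge1$, while $v_{(3)}\le1+\epsilon$. Hence the prior is $k$-thick.
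\end{proof}

\section{Proof of Lemma~\ref{lem:lines}}\label{sec:lines}

We replace each vertex by many parallel lines, and label the axis-parallel planes pseudorandomly so that only the lines of adjacent vertices can meet. We then show that a packing of lines gains almost nothing by treating the lines of one vertex differently.

\subsection{The Family of Lines}

Let $G$ have $N$ vertices. Greedily give each vertex $\alpha$ a color $\chi(\alpha)\in[d]$ so that vertices at distance one or two have different colors. A \emph{port} is a pair $(\alpha,j)$ with $j\in[d]\setminus\{\chi(\alpha)\}$. An edge $\alpha\alpha'$ uses the ports $(\alpha,\chi(\alpha'))$ and $(\alpha',\chi(\alpha))$, and no port is used by two edges. Pick a prime $q\in[d^2N,2d^2N]$. Give each port a label $\lambda(\alpha,j)\in\F_q$, so that two ports have the same label exactly when they are the two ports of an edge.

Let $R$ be a constant to be fixed later. Let $W=\F_q^{\binom d2}\times\F_q^R$ and $M=|W|$, and identify $W$ with $[M]$. Write the coordinates of $w\in W^d$ as $w_h=(s_h,r_h)$. For each pair $\{i,j\}\subset[d]$ define
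\[
\phi_{ij}(w)=\sum_{h\ne i,j}s_{h,\{i,j\}}+\sum_{a=1}^R\ \prod_{h\ne i,j}r_{h,a}.
\]
This function depends on neither $w_i$ nor $w_j$. Different pairs use different $s$-variables, which gives two properties.
\begin{enumerate}
\item[(U1)] For uniform $w$, the values $\phi_{ij}(w)$ are uniform and independent.
\item[(U2)] If $w_h$ is uniform and the other coordinates are fixed, the values $\phi_{ij}(w)$ with $h\notin\{i,j\}$ are uniform and independent.
\end{enumerate}

For a vertex $\alpha$ of color $i$, let $\cL_\alpha$ consist of the lines in direction $i$ on which $\phi_{ij}=\lambda(\alpha,j)$ for all $j\ne i$. No line belongs to two of these families, and by (U1) each family has $(M/q)^{d-1}$ lines. Let $\cL$ be their union.

If distinct lines of $\cL_\alpha$ and $\cL_{\alpha'}$ meet at $w$, their directions $i$ and $j$ differ, and $\lambda(\alpha,j)=\phi_{ij}(w)=\lambda(\alpha',i)$. So $\alpha\alpha'$ is an edge. This proves $\iota(\cL)\ge\iota(G)$.

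\subsection{From Disjoint Lines to an Independent Set}

A \emph{weighting} $f$ gives each port $(\alpha,j)$ a function $f_{\alpha,j}:W^d\to\mathbb R_{\ge0}$ that depends on neither $w_{\chi(\alpha)}$ nor $w_j$. Its value is
\[
\mathrm{val}(f)=\sum_\alpha\ \E_w\prod_{j\ne\chi(\alpha)}f_{\alpha,j}(w).
\]
For a label $\lambda=\lambda(\alpha,j)$ with $\chi(\alpha)=i$, let $\nu_\lambda=q\cdot\mathbf 1[\phi_{ij}=\lambda]$, which has mean $1$. Consider the sum of $f$ over the one or two ports with label $\lambda$. We call $\lambda$ \emph{sparse} if this sum is at most $\nu_\lambda$ everywhere, and \emph{dense} if it is at most $1$ everywhere.

\begin{claim}\label{claim:sparse}
There is a weighting of value at least $N\iota(\cL)$ in which all labels are sparse.
\end{claim}
\begin{proof}
Let $\cF$ be a largest pairwise disjoint subfamily of $\cL$. For $\alpha$ of color $i$, put $f_{\alpha,j}(w)=q$ if the plane through $w$ in directions $i,j$ contains a line of $\cF\cap\cL_\alpha$, and $f_{\alpha,j}(w)=0$ otherwise. On such a plane $\phi_{ij}=\lambda(\alpha,j)$. Two lines of different directions in one plane meet, so the functions of the two ports of an edge are never both positive. Hence all labels are sparse. On the lines of $\cF\cap\cL_\alpha$ the product for $\alpha$ equals $q^{d-1}$. So $\alpha$ contributes at least $|\cF\cap\cL_\alpha|/|\cL_\alpha|$ to the value.
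\end{proof}

\begin{claim}\label{claim:dense}
If all labels are dense, then $\mathrm{val}(f)\le N\iota(G)$.
\end{claim}
\begin{proof}
Draw $w$ uniformly. Then, independently for each label, select at most one of its ports, choosing $(\alpha,j)$ with probability $f_{\alpha,j}(w)$. The vertices all of whose ports are selected form an independent set of expected size $\mathrm{val}(f)$.
\end{proof}

\begin{claim}\label{claim:step}
There is a constant $R=R(d,\eta)$ with the following property. If each label of a weighting is sparse or dense, then any sparse label can be made dense, by changing only the functions of its ports, while the value drops by at most $\eta/d$.
\end{claim}
\begin{proof}
Let the label $\lambda$ have ports $(\alpha,j)$ and $(\alpha',i)$, where $\chi(\alpha)=i$ and $\chi(\alpha')=j$. Put
\[
A=\E_{w_j}\prod_{h\ne i,j}f_{\alpha,h},\qquad A'=\E_{w_i}\prod_{h\ne i,j}f_{\alpha',h}.
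\]
If the label has only the port $(\alpha,j)$, put $A'=0$. Both functions depend only on the coordinates other than $i$ and $j$. Each factor in these products is bounded by $1$ or by the function $\nu$ of its label, so (U2) gives $0\le A,A'\le1$.

The only terms of the value that involve $\lambda$ are
\[
\E[f_{\alpha,j}A+f_{\alpha',i}A']\le\E[\nu_\lambda\max\{A,A'\}].
\]
Replace $f_{\alpha,j}$ by $\mathbf 1[A\ge A']$ and $f_{\alpha',i}$ by $\mathbf 1[A<A']$. The label is now dense, and these terms become $\E[\max\{A,A'\}]$. So the loss is at most $\E[(\nu_\lambda-1)\max\{A,A'\}]$.

Let $\zeta=\eta/(3d)$. By the Weierstrass theorem, some polynomial $p$ is within $\zeta$ of the maximum function on $[0,1]^2$. Let $D$ be its degree, and let $C\ge1$ bound the sum of the absolute values of its coefficients. Both depend only on $\zeta$. Since $\E|\nu_\lambda-1|\le2$, the loss is at most $2\zeta+|\E[(\nu_\lambda-1)p(A,A')]|$.

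Expand a monomial $A^a(A')^{a'}$ using $a$ independent copies of $w_j$ and $a'$ independent copies of $w_i$. For fixed copies we get a product $\prod_{h\ne i,j}g_h$, where $g_h$ collects the $a+a'\le D$ factors $f_{\alpha,h}$ and $f_{\alpha',h}$. The function $g_h$ does not depend on $w_h$, and $0\le g_h\le q^D$. Lemma~\ref{lem:bns} below therefore gives
\[
|\E[(\nu_\lambda-1)p(A,A')]|\le C\,q^{\,dD+1-R/2^d}.
\]
This is at most $\zeta$ once $R\ge2^d\big(dD+1+\log_2(C/\zeta)\big)$.
\end{proof}

There are at most $dN$ labels. Start from Claim~\ref{claim:sparse}, apply Claim~\ref{claim:step} to each label in turn, and finish with Claim~\ref{claim:dense}. This gives $N\iota(\cL)-\eta N\le N\iota(G)$. Since $d$ and $R$ are constants, $M^d$ is polynomial in $N$, and $\cL$ can be listed in polynomial time. This proves Lemma~\ref{lem:lines}.\qed

\section{A Useful Fact about Generalized Inner Products}

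The following is the discrepancy bound of Babai, Nisan and Szegedy~\cite{BNS92} over $\F_q$. We include the argument in the notation of Section~\ref{sec:lines}.

\begin{lemma}\label{lem:bns}
Let $\nu=q\cdot\mathbf 1[\phi_{ij}=\lambda]$. For each $h\ne i,j$, let $g_h$ be a function of $(w_{h'})_{h'\ne i,j,h}$ with $|g_h|\le1$. Then
\[
\Big|\E\Big[(\nu-1)\prod_{h\ne i,j}g_h\Big]\Big|\le q^{1-R/2^d}.
\]
\end{lemma}
\begin{proof}
We have $\nu-1=\sum_\psi\psi(\phi_{ij}-\lambda)$, where $\psi$ ranges over the $q-1$ nontrivial additive characters of $\F_q$. Fix $\psi$ and let $k=d-2\ge2$. Apply the Cauchy--Schwarz inequality once for each $h\ne i,j$. Each application duplicates $w_h$ and removes the factors $g_h$, so
\[
\Big|\E\Big[\psi(\phi_{ij})\prod_hg_h\Big]\Big|^{2^k}\le\E_{w^0,w^1}\ \psi\Big(\sum_{\omega\in\{0,1\}^k}(-1)^{|\omega|}\phi_{ij}(w^\omega)\Big).
\]
Here $w^0$ and $w^1$ are independent and uniform, and $w^\omega$ takes its coordinate $h$ from $w^{\omega_h}$. Since $k\ge2$, the $s$-variables cancel, and the inner sum equals $\sum_{a=1}^R\prod_h(r^0_{h,a}-r^1_{h,a})$. The differences are uniform and independent. For each $a$, averaging over the last difference gives $1$ if one of the other $k-1$ is zero, and $0$ otherwise. So the right side is at most $(d/q)^R\le q^{-R/2}$, because $q\ge d^2$. Take the $2^k$-th root and sum over $\psi$.
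\end{proof}

\begin{thebibliography}{AFWZ95}

\bibitem[AFWZ95]{AFWZ95} N.~Alon, U.~Feige, A.~Wigderson and D.~Zuckerman. Derandomized graph products. \emph{Computational Complexity}, 5:60--75, 1995.

\bibitem[BNS92]{BNS92} L.~Babai, N.~Nisan and M.~Szegedy. Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs. \emph{Journal of Computer and System Sciences}, 45(2), 1992.

\bibitem[CFZ15]{CFZ15} D.~Conlon, J.~Fox and Y.~Zhao. A relative Szemer\'edi theorem. \emph{Geometric and Functional Analysis}, 25, 2015.

\bibitem[CHLW11]{CHLW11} X.~Chen, G.~Hu, P.~Lu and L.~Wang. On the approximation ratio of $k$-lookahead auction. In \emph{WINE}, 2011.

\bibitem[CKK16]{CKK16} I.~Caragiannis, C.~Kaklamanis and M.~Kyropoulou. Limitations of deterministic auction design for correlated bidders. \emph{ACM Transactions on Computation Theory}, 8(4), 2016.

\bibitem[CM88]{CM88} J.~Cr\'emer and R.~P. McLean. Full extraction of the surplus in Bayesian and dominant strategy auctions. \emph{Econometrica}, 56(6), 1988.

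\bibitem[DFK11]{DFK11} S.~Dobzinski, H.~Fu and R.~Kleinberg. Optimal auctions with correlated bidders are easy. In \emph{STOC}, 2011. arXiv:1011.2413.

\bibitem[DPS20]{DPS20} M.~Derakhshan, D.~M. Pennock and A.~Slivkins. Beating greedy for approximating reserve prices in multi-unit VCG auctions. arXiv preprint, July 2020.

\bibitem[DU18]{DU18} S.~Dobzinski and N.~Uziely. Revenue loss in shrinking markets. In \emph{EC}, 2018. arXiv:1706.08148.

\bibitem[GLC26]{GLC26} M.~Guo, J.~Liu and V.~Conitzer. Extending Myerson's optimal auctions to correlated bidders via neural network interpolation. arXiv:2610.24240, 2026.

\bibitem[GT08]{GT08} B.~Green and T.~Tao. The primes contain arbitrarily long arithmetic progressions. \emph{Annals of Mathematics}, 167(2), 2008.

\bibitem[Mye81]{Mye81} R.~B. Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 6(1), 1981.

\bibitem[PP11]{PP11} C.~H. Papadimitriou and G.~Pierrakos. On optimal single-item auctions. In \emph{STOC}, 2011. arXiv:1011.1279.

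\bibitem[Ron01]{Ron01} A.~Ronen. On approximating optimal auctions. In \emph{EC}, 2001.

\bibitem[RS02]{RS02} A.~Ronen and A.~Saberi. On the hardness of optimal auctions. In \emph{FOCS}, 2002.

\end{thebibliography}
\end{document}
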